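\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{A short proof of the uniform far-field asymptotics\\
of the two-layered Green function in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

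\begin{document}
\maketitle

\begin{abstract}
Li, Yang, Zhang and Zhang proved that the remainder in the far-field expansion of the
two-dimensional two-layered Green function is $O(|x|^{-3/4})$ uniformly in the direction, and
$O((d|x|)^{-3/2})$ at angular distance $d$ from the critical directions. We give a short proof of
these estimates. The branch cut is placed on a translate of the steepest descent path, and the
saddle point contribution is bounded by a second difference of the amplitude. No parabolic cylinder
functions and no factorization of the square root are needed. One argument covers both orderings of
the wave numbers, sources in either layer, and all derivatives with respect to the source. It also
gives the exact size of the remainder at the critical angles.
\end{abstract}

\section{Introduction}\label{sec:1}

The subject of this paper is the behavior at infinity of the field of a point source in a
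two-layered medium. This field is the kernel of the integral representations used in direct and
inverse scattering by buried objects; see, e.g., \cite{AIL,PA}.

Write $\R^2_\pm:=\{x\in\R^2:\pm x_2>0\}$ and $\Gamma_0:=\{x\in\R^2:x_2=0\}$, and let $k_+\ne k_-$ be
positive wave numbers. For $y\notin\Gamma_0$, the two-layered Green function $G(\cdot,y)$ is
determined by
\begin{align*}
\Delta_xG+k_\pm^2G&=-\delta_y&&\text{in }\R^2_\pm,\\
[G]=[\partial_{x_2}G]&=0&&\text{on }\Gamma_0,\\
\partial_{|x|}G-ik_\pm G&=o(|x|^{-1/2})&&\text{as }|x|\to\infty\text{ in }\R^2_\pm,
\text{ uniformly in }\hat x:=x/|x|,
\end{align*}
where brackets denote jumps. In a homogeneous medium the far field is described by the classical
formula (see \cite{CK})
\begin{equation}\label{eq:hankel}
\frac i4H_0^{(1)}(r)=\frac{e^{i\pi/4}}{\sqrt{8\pi r}}\,e^{ir}+O(r^{-3/2}),\qquad r\to+\infty.
\end{equation}
In the layered medium one writes
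\begin{equation}\label{eq:res}
G(x,y)=\frac{e^{ik_\pm|x|}}{\sqrt{|x|}}\,G^\infty(\hat x,y)+G_{Res}(x,y),\qquad x\in\R^2_\pm,
\end{equation}
with an explicit far-field pattern $G^\infty$, recalled in \eqref{eq:pattern} and Section
\ref{sec:3}. For a fixed direction, Ammari, Iakovleva and Lesselier \cite{AIL} obtained
$G_{Res}=o(|x|^{-1/2})$ when $x\in\R^2_+$ and $y\in\R^2_-$. P\'erez-Arancibia \cite{PA} (see also
\cite{BLPT}) obtained $G_{Res}=O(|x|^{-3/2})$ for every fixed direction other than the two critical
directions, which lie in the layer with the larger wave number.

The uniform estimates are due to Li, Yang, Zhang and Zhang
\cite[Theorems 2.1, 2.14, 3.1 and 3.2]{LYZZ}. For $y$ in a bounded set and $|x|$ large, they state that
\begin{equation}\label{eq:main}
|G_{Res}(x,y)|+|\nabla_yG_{Res}(x,y)|\le C
\begin{cases}
|x|^{-3/2}&\text{in the layer with the smaller wave number},\\
\min\{|x|^{-3/4},(d|x|)^{-3/2}\}&\text{in the other layer},
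\end{cases}
\end{equation}
where $d$ is the angle between $\hat x$ and the nearest critical direction. They also showed that the
exponent $3/4$ is sharp. Their results have since been used for rough boundaries in \cite{LLYZZ}, and
we know of no other proof. The proof in \cite{LYZZ} splits the reflected field into as many as three
contour integrals, depending on the angle. It factorizes a square root in the steepest descent
variable and determines strips in which the factors are analytic. Near the critical angle it then
reduces the integrals to parabolic cylinder functions, following Bleistein \cite{Bl} and
Brekhovskikh and Godin \cite{BG}. The transmitted field and the gradient are treated by analogy, and
the first line of \eqref{eq:main} by reference to \cite{PA}.

We prove \eqref{eq:main}, for all $y$-derivatives, starting only from the Sommerfeld integral for $G$
and from \eqref{eq:hankel}. The proof rests on two observations.
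\begin{enumerate}
\item The steepest descent paths for different directions are real translates of one curve, so they
are disjoint. For either ordering of the wave numbers, a single branch point is relevant, and we take
half of the translate through it as the cut. The path and the cut then never cross, and the whole
deformation is a translation.
\item The estimates need only the fact that the amplitude differs from its value at the branch point
by at most the square root of the distance to that point. This holds for both signs of the root. With
Cauchy's inequality it bounds the second difference of the amplitude at the saddle point by
$\min\{t^{1/2},d^{-3/2}t^2\}$. The two terms integrate to the two rates in \eqref{eq:main}.
\end{enumerate}

The angular variable, the steepest descent path and the splitting into a saddle point term and a
lateral wave are classical; see \cite{BG}, and \cite{CH} for the impedance half-plane. Pairing the two
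sides of the saddle point is a standard step in Laplace's method. The rationalized reflection
coefficient and the reductions by symmetry are taken from \cite{LYZZ}. Error bounds for a stationary
point approaching a singularity of the amplitude were obtained by real-variable methods in \cite{AD}.
We do not use them.

Section \ref{sec:2} contains the proof for $x\in\R^2_+$, including sharpness. Section \ref{sec:3}
transfers the results to $x\in\R^2_-$, and Section \ref{sec:4} to scattered fields. Section
\ref{sec:5} concludes.

\section{Uniform far-field analysis of $G(x,y)$ for $x\in\R^2_+$}\label{sec:2}

We fix some notation. Put
\[
n:=k_-/k_+,\qquad \theta_c:=\arccos\min\{n,1/n\}\in(0,\pi/2),\qquad e_\alpha:=(\cos\alpha,\sin\alpha),
\]
and write $x=re_\theta$ with $r=|x|$. Let $y':=(y_1,-y_2)$ and
$B^\pm_{R_0}:=\{y\in\R^2_\pm:|y|<R_0\}$. For $\kappa>0$ and $\im\xi^2\le0$ let
$\cS(\xi,\kappa):=-i\sqrt{\kappa^2-\xi^2}$, where the root lies in the closed first quadrant.

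With $\cS_\pm:=\cS(\xi,k_\pm)$, the Green function is given for $x\in\R^2_+$ by the Sommerfeld
integrals \cite[(2.27)]{PA}
\begin{equation}\label{eq:somm}
G(x,y)=\frac1{4\pi}\int_\R\frac{e^{i\xi(x_1-y_1)}}{\cS_+}
\begin{cases}
e^{-\cS_+|x_2-y_2|}+\dfrac{\cS_+-\cS_-}{\cS_++\cS_-}\,e^{-\cS_+(x_2+y_2)},&y_2>0\\[2ex]
\dfrac{2\cS_+}{\cS_++\cS_-}\,e^{-\cS_+x_2+\cS_-y_2},&y_2<0
\end{cases}\;\dd\xi .
\end{equation}
The first summand is the Fourier representation of $\frac i4H^{(1)}_0(k_+|x-y|)$. The far-field
pattern is
\begin{equation}\label{eq:pattern}
G^\infty(\hat x,y):=\frac{e^{i\pi/4}}{\sqrt{8\pi k_+}}
\begin{cases}
e^{-ik_+\hat x\cdot y}+\cR(\theta)\,e^{-ik_+\hat x\cdot y'},&y_2>0,\\
(1+\cR(\theta))\,e^{k_+(-iy_1\cos\theta+y_2\cS(\cos\theta,n))},&y_2<0,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:refl}
\cR(\theta):=\frac{i\sin\theta+\cS(\cos\theta,n)}{i\sin\theta-\cS(\cos\theta,n)}
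=\frac{(i\sin\theta+\cS(\cos\theta,n))^2}{n^2-1}.
\end{equation}

Let $\cL$ be the polygonal path $i\infty\to0\to\pi\to\pi-i\infty$. On $\cL$ set
\begin{equation}\label{eq:AE}
\mu(\zeta):=\cS(\cos\zeta,n),\qquad A(\zeta):=F(\cos\zeta,\sin\zeta,\mu(\zeta)),\qquad
E(\zeta):=e^{ir\cos(\zeta-\theta)}.
\end{equation}
In Sections \ref{sec:21} and \ref{sec:22}, $F$ and $u$ are any functions with the following two
properties, for some $M\ge1$.
\begin{itemize}
\item[(A)] $F$ is entire on $\Cb^3$ and $|F(v)|\le Me^{M|v|}$.
\item[(B)] $\Delta u+u=0$ in $\{x\in\R^2_+:|x|>M\}$, and
$u(x)=\frac i{4\pi}\int_\cL AE\dd\zeta$ whenever $x_2$ is sufficiently large.
\end{itemize}
In Section \ref{sec:23} we check that $G$ and its $y$-derivatives are of this form when $k_+=1$.
Until then, the positive constants $C,c,K,r_0$ depend only on $n$ and $M$. The values of $C$ and $c$
may change from line to line.

\subsection{The deformation of the contour}\label{sec:21}

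For $t\in\R$ define
\[
\jb t:=\sqrt{1+t^2},\qquad q(t):=t^2/\jb t,\qquad \gamma(t):=\arctan t-i\arsinh t .
\]
The function $\gamma$ is odd, $\gamma'(0)=1-i$ and $|\gamma'|\le\sqrt2$. Every $\zeta\in\Cb$ can be
written uniquely as $\zeta=\alpha+\gamma(t)$ with $\alpha,t\in\R$, and we use $(\alpha,t)$ as
coordinates. We have $\cosh\im\zeta=\jb t\le1+q(t)$, and the addition formula gives
\begin{equation}\label{eq:cos}
\cos(\alpha+\gamma(t))=\cos\alpha-t\sin\alpha+i\,\frac{t(\sin\alpha+t\cos\alpha)}{\jb t}.
\end{equation}
Let $\cD_\alpha:=\alpha+\gamma(\R)$, oriented by increasing $t$. Then $E=e^{ir}e^{-rq(t)}$ on
$\cD_\theta$, which is the steepest descent path.

Consider the strip $\Omega:=\{0\le\alpha\le\pi/2\}$. By \eqref{eq:cos}, $\cos\zeta$ is real in
$\Omega$ only where $t=0$ or $t=-\tan\alpha$, and there it equals $\cos\alpha$ or $1/\cos\alpha$,
respectively. Hence $\cos^2\zeta-n^2$ has exactly one zero $b=\theta_c+\gamma(t_b)$ in $\Omega$, and
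$\cos b=n$. We take one half of $\cD_{\theta_c}$ as the cut $\cC$:
\[
\begin{array}{llll}
n<1:\quad&t_b=0,\quad&b=\theta_c,\quad&\cC:=\{\alpha=\theta_c,\ t\ge t_b\};\\
n>1:\quad&t_b=-\tan\theta_c,\quad&b=i\arcosh n,\quad&\cC:=\{\alpha=\theta_c,\ t\le t_b\}.
\end{array}
\]

Next we extend $\mu$, and with it $A$. The closed region between $\cL$ and $\cD_{\pi/2}$ is
\[
W:=\{t\le0,\ \arctan|t|\le\alpha\le\pi/2\}\cup\{t\ge0,\ \pi/2\le\alpha\le\pi-\arctan t\}.
\]
In its interior $\im\cos^2\zeta=-\frac12\sin(2\re\zeta)\sinh(2\im\zeta)<0$. So
$\mu=\cS(\cos\zeta,n)$ is continuous on $W$ and analytic inside. The set $\Omega\setminus\cC$ is simply
connected, so it carries a continuous root of $\cos^2\zeta-n^2$, analytic inside, that equals
$\mu(\pi/2)$ at $\pi/2$. This root agrees with $\mu$ on the connected set
$(W\cap\Omega)\setminus\{b\}$, which does not meet $\cC$. We denote it by $\mu$ as well.

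On $\cC$, we let $\mu$ and $A$ be the limits from the side $\alpha>\theta_c$, and we write $A^-$ for
the limit of $A$ from the other side. Thus $\mu$ is continuous along every $\cD_\alpha\subset\Omega$,
and $\mu(\theta)=\cS(\cos\theta,n)$ for $0<\theta\le\pi/2$.

The following bounds on the amplitude do not depend on the choice of root.

\begin{lemma}\label{lem:amp}
There is $K\ge M$ such that, for all $\zeta,m\in\Cb$ with $m^2=\cos^2\zeta-n^2$, the value
$a:=F(\cos\zeta,\sin\zeta,m)$ satisfies
\[
|a|\le Ke^{K\cosh\im\zeta},\qquad |a-A(b)|\le K|\zeta-b|^{1/2}e^{K\cosh\im\zeta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from (A), because $|\cos\zeta|$, $|\sin\zeta|$ and $|m|$ are at most
$C\cosh\im\zeta$. After $K$ is increased, it implies the second bound for $|\zeta-b|\ge1$. If
$|\zeta-b|\le1$, then $|m|^2=|\cos\zeta-\cos b|\,|\cos\zeta+n|\le C|\zeta-b|$. So the points
$(\cos\zeta,\sin\zeta,m)$ and $(\cos b,\sin b,0)$ lie in a fixed ball, at distance at most
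$C|\zeta-b|^{1/2}$. On that ball $|\nabla F|\le C$, by (A) and Cauchy's inequality.
\end{proof}

\begin{lemma}\label{lem:shift}
There is $r_0$ such that, for $r\ge r_0$ and $0<\theta\le\pi/2$,
\[
u(x)=\frac i{4\pi}(I+J),\qquad I:=\int_{\cD_\theta}AE\dd\zeta,\qquad
J:=\begin{cases}\int_\cC(A-A^-)E\dd\zeta,&\theta<\theta_c,\\0,&\theta\ge\theta_c.\end{cases}
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:cos} with $\alpha-\theta$ in place of $\alpha$, and note that
$r\cos(\alpha-\theta)=x\cdot e_\alpha$. With Lemma \ref{lem:amp} this gives
\begin{equation}\label{eq:decay}
|AE|\le Ke^{K+r}\,e^{-(x\cdot e_\alpha-K)q(t)}\qquad\text{at }\zeta=\alpha+\gamma(t),
\end{equation}
and the same bound holds for $A^-$. Hence the horizontal segments at infinity contribute nothing in
Cauchy's theorem, provided that $x\cdot e_\alpha\ge K+1$ on them.

We first show that
\begin{equation}\label{eq:fixed}
u(x)=\frac i{4\pi}\int_{\cD_{\theta_c}}AE\dd\zeta\qquad\text{for }
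x\in U:=\{x\in\R^2_+:x\cdot e_{\theta_c}>K\}.
\end{equation}
Let $x$ lie in a small disk centered far up the $x_2$-axis. Then $x\cdot e_\alpha\ge K+1$ for
$\theta_c\le\alpha\le\pi-\theta_c$, and this range contains all points of $W$ with $|t|$ large. So we
may move the path in (B) across $W$ to $\cD_{\pi/2}$, and then across
$\{\theta_c\le\alpha\le\pi/2\}$ to $\cD_{\theta_c}$. This proves \eqref{eq:fixed} in the disk. By
\eqref{eq:decay}, the integral in \eqref{eq:fixed} and its $x$-derivatives converge locally uniformly
in $U$. Both sides therefore solve the Helmholtz equation in the convex set $U$. They are real
analytic there, so they coincide in all of $U$.

Now let $0<\theta\le\pi/2$. For $\alpha$ between $\theta$ and $\theta_c$ we have
$x\cdot e_\alpha\ge r\min\{\sin\theta_c,\cos\theta_c\}$, which is at least $K+1$ for large $r$. Thus
$x\in U$, and we may translate the path in \eqref{eq:fixed} to $\cD_\theta$. If $\theta\ge\theta_c$,
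this gives the claim. If $\theta<\theta_c$, the boundary values on $\cC$ of the strip crossed are
$A^-$ rather than $A$, and the difference is $J$.
\end{proof}

\subsection{Estimates of the two integrals}\label{sec:22}

For $0<\theta\le\pi/2$ put
\[
d:=|\theta-b|,\qquad \omega:=\min\{r^{-3/4},(dr)^{-3/2}\},
\]
with $0^{-3/2}:=\infty$. The zeros of $\cos^2\zeta-n^2$ are the points $\pm b+\pi\mathbb Z$, and none
of them is closer to $\theta$ than $b$. Also $d\le C$, so $r^{-3/2}\le C\omega$ for $r\ge1$. Since
$\lambda q(s/\sqrt\lambda)\ge q(s)$ for $\lambda\ge1$, the substitution $t=s/\sqrt\lambda$ gives
\begin{equation}\label{eq:moment}
\int_0^\infty t^pe^{-\lambda q(t)}\dd t\le C\lambda^{-(p+1)/2},\qquad p\in\{\tfrac12,2\},\quad\lambda\ge1.
\end{equation}

\begin{lemma}\label{lem:est}
There is $r_0$ such that, for $r\ge r_0$ and $0<\theta\le\pi/2$,
\[
\Big|u(x)-\frac{e^{i\pi/4}}{\sqrt{8\pi r}}\,e^{ir}A(\theta)\Big|\le C\omega .
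\]
\end{lemma}

\begin{proof}
\textbf{Step 1}: the integral $I$. Lemma \ref{lem:shift} with $F\equiv1$ and
$u=\frac i4H_0^{(1)}(|x|)$ gives $\int_{\cD_\theta}E\dd\zeta=\pi H_0^{(1)}(r)$. Since $\gamma'$ and $q$
are even,
\begin{equation}\label{eq:I}
I=\pi H_0^{(1)}(r)A(\theta)+e^{ir}\int_0^\infty\Lambda(t)\,e^{-rq(t)}\gamma'(t)\dd t,
\end{equation}
where $\Lambda(t):=A(\theta+\gamma(t))+A(\theta-\gamma(t))-2A(\theta)$. We claim that
\begin{equation}\label{eq:second}
|\Lambda(t)|\le C\min\{t^{1/2},\,d^{-3/2}t^2\}\,e^{Kq(t)},\qquad t>0 .
\end{equation}

If $t\ge d/3$, the three points $\theta$ and $\theta\pm\gamma(t)$ lie within $5t$ of $b$. Lemma
\ref{lem:amp} then gives $|\Lambda(t)|\le Ct^{1/2}e^{Kq(t)}$, and $t^{1/2}\le Cd^{-3/2}t^2$ in this range.

If $t<d/3$, then $|\gamma(\tau)|<d/2$ for $|\tau|\le t$. The disk $|\zeta-\theta|<d$ contains no zero
of $\cos^2\zeta-n^2$, so it carries an analytic root with the value $\mu(\theta)$ at its center. By
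continuity this root equals $\mu$ on the arc $\theta+\gamma([-t,t])$. Hence on that arc $A-A(b)$ agrees
with a function $\sum_ja_j(\zeta-\theta)^j$ that is analytic in the disk and, by Lemma \ref{lem:amp},
bounded there by $Cd^{1/2}$. Cauchy's inequality gives $|a_j|\le Cd^{1/2-j}$, and so
\[
|\Lambda(t)|=2\Big|\sum_{j\ge1}a_{2j}\gamma(t)^{2j}\Big|\le Cd^{-3/2}t^2\le Ct^{1/2}.
\]
This proves \eqref{eq:second}.

For $r\ge2K$, \eqref{eq:second} and \eqref{eq:moment} bound the integral in \eqref{eq:I} by $C\omega$.
By \eqref{eq:hankel} and $|A(\theta)|\le C$, the first term of \eqref{eq:I}, multiplied by $i/(4\pi)$,
is the stated main term up to $O(r^{-3/2})$.

\textbf{Step 2}: the integral $J$. Let $\phi:=\theta_c-\theta\in(0,\theta_c)$, and parametrize $\cC$ by
$s:=|t-t_b|\ge0$. By \eqref{eq:cos},
\[
\im\cos(\zeta-\theta)=\cos\phi\;\frac{t(t+\tan\phi)}{\jb t}\qquad\text{on }\cC .
\]
If $n<1$, then $t=s$ and $\phi=d$, so $t(t+\tan\phi)\ge s(s+d)$. If $n>1$, then $t=-s-\tan\theta_c$, so
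$t(t+\tan\phi)\ge s(s+\tan\theta_c)\ge cs(s+d)$. Since $\cos\phi\ge\cos\theta_c$ and
$\jb t\le C\jb s$, in both cases
\[
|E|\le e^{-crh(s)},\qquad\text{where }h(s):=\frac{s(s+d)}{\jb s}\ge\max\{q(s),\,cds\}.
\]
Moreover $|\zeta-b|\le\sqrt2\,s$ and $\jb t\le C(1+h(s))$, so Lemma \ref{lem:amp} gives
$|A-A^-|\le Cs^{1/2}e^{Ch(s)}$. For large $r$ we conclude that
\[
|J|\le C\int_0^\infty s^{1/2}e^{-crh(s)}\dd s\le C\omega .
\]
Here the bound $r^{-3/4}$ comes from $h\ge q$ and \eqref{eq:moment}, and the bound $(dr)^{-3/2}$ comes
from $h\ge cds$.
\end{proof}

\subsection{The asymptotics of $G(x,y)$ and its derivatives}\label{sec:23}

The cases $|\beta|\le1$ of the next theorem are Theorems 2.1 and 2.14 of \cite{LYZZ}. The functions
called $H^\infty$ and $H_{Res}$ there are $\nabla_yG^\infty$ and $\nabla_yG_{Res}$.

\begin{theorem}\label{thm:upper}
Let $R_0>0$, let $\beta$ be a multi-index, and let $G_{Res}$ be defined by \eqref{eq:res} and
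\eqref{eq:pattern}. There are $C,r_0>0$, depending only on $k_\pm$, $R_0$ and $\beta$, such that the
following statements hold for all $|x|\ge r_0$, $\theta\in(0,\pi)$ and $y\in B^+_{R_0}\cup B^-_{R_0}$.
\begin{enumerate}
\item If $k_+<k_-$, then $|\partial_y^\beta G_{Res}(x,y)|\le C|x|^{-3/2}$.
\item If $k_+>k_-$, then
\[
|\partial_y^\beta G_{Res}(x,y)|\le C\min\{|x|^{-3/4},\,d^{-3/2}|x|^{-3/2}\},\qquad
d=\min\{|\theta-\theta_c|,\,|\pi-\theta_c-\theta|\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:somm} and \eqref{eq:pattern}, $G_{Res}$ is unchanged when $x_1$ and $y_1$ both change
sign. It is also unchanged when $(x,y,k_+,k_-)$ is replaced by $(k_+x,k_+y,1,n)$. We may therefore
assume that $\theta\le\pi/2$ and $k_+=1$. With $\rho(v):=(iv_2+v_3)^2/(n^2-1)$, define
\[
F_y(v):=e^{-iy_1v_1}
\begin{cases}
e^{-iy_2v_2}+\rho(v)\,e^{iy_2v_2},&y_2>0,\\
(1+\rho(v))\,e^{y_2v_3},&y_2<0.
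\end{cases}
\]
The function $F:=\partial_y^\beta F_y$ is a sum of polynomials times exponentials of linear forms. So
it satisfies (A) with some $M\ge R_0$ that does not depend on $y\in B^+_{R_0}\cup B^-_{R_0}$.

The function $u:=\partial_y^\beta G(\cdot,y)$ solves $\Delta u+u=0$ in $\R^2_+\setminus\{y\}$. For
$x_2>R_0$ the integrand in \eqref{eq:somm} decays exponentially, so we may differentiate under the
integral sign. Substitute $\xi=\cos\zeta$ with $\zeta\in\cL$. Then $\cS_+=-i\sin\zeta$ and
$\cS_-=\mu(\zeta)$, and $\int_\R\dd\xi/\cS_+$ becomes $i\int_\cL\dd\zeta$. As in \eqref{eq:refl},
$(\cS_+-\cS_-)/(\cS_++\cS_-)=\rho(\cos\zeta,\sin\zeta,\mu(\zeta))$. This gives (B).

By \eqref{eq:pattern}, $\partial_y^\beta G^\infty(\hat x,y)=e^{i\pi/4}A(\theta)/\sqrt{8\pi}$. Lemma
\ref{lem:est} now gives $|\partial_y^\beta G_{Res}|\le C\omega$. If $n>1$, then
$|\theta-b|\ge\arcosh n>0$, and we obtain statement 1. If $n<1$, then $|\theta-b|=|\theta-\theta_c|$,
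and we obtain statement 2.
\end{proof}

Formula \eqref{eq:I} also shows that the exponent $3/4$ is sharp, as was found in
\cite[Remark 2.15]{LYZZ}.

\begin{proposition}\label{prop:sharp}
Let $k_+>k_-$, $y\notin\Gamma_0$ and $\theta\in\{\theta_c,\pi-\theta_c\}$. Then
\[
\lim_{|x|\to\infty}|x|^{3/4}|G_{Res}(x,y)|
=\frac{\Gamma(3/4)}{2^{1/4}\pi k_+^{3/4}}
\left(\frac{1+(k_+^2-k_-^2)\min\{y_2,0\}^2}{\tan\theta_c}\right)^{1/2}>0 .
\]
\end{proposition}

\begin{proof}
As before we may take $k_+=1$, $\theta=\theta_c=b$ and $F=F_y$. Then $J=0$. As $t\downarrow0$,
\[
\mu(b\pm\gamma(t))^2=\mp(1-i)\sin(2\theta_c)\,t+O(t^2).
\]
By continuity, $t^{-1/2}\mu(b\pm\gamma(t))$ has a limit $m_\pm$, and $m_-/m_+\in\{i,-i\}$. Hence
$|m_++m_-|=2^{3/4}\sqrt{\sin2\theta_c}$, and Taylor's formula gives
\[
t^{-1/2}\Lambda(t)\to\ell:=(m_++m_-)\,\partial_{v_3}F_y(n,\sin\theta_c,0).
\]
At the point $(n,\sin\theta_c,0)$ we have $\rho=1$ and $\partial_{v_3}\rho=-2i/\sin\theta_c$. Therefore
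\[
|\ell|=2^{9/4}(\tan\theta_c)^{-1/2}\big(1+\min\{y_2,0\}^2\sin^2\theta_c\big)^{1/2}.
\]
Put $t=s/\sqrt r$ in \eqref{eq:I}. By \eqref{eq:second}, the resulting integrand, multiplied by
$r^{3/4}$, is dominated by $Cs^{1/2}e^{-q(s)/2}$ for $r\ge2K$. Thus
\[
r^{3/4}|G_{Res}|\to\frac{|\gamma'(0)\ell|}{4\pi}\int_0^\infty s^{1/2}e^{-s^2}\dd s
=\frac{\sqrt2\,|\ell|\,\Gamma(3/4)}{8\pi}.
\]
Undoing the scaling and using $k_+^2\sin^2\theta_c=k_+^2-k_-^2$ gives the stated value.
\end{proof}

\section{Uniform far-field analysis of $G(x,y)$ for $x\in\R^2_-$}\label{sec:3}

Let $G_*$ and $G_*^\infty$ be the Green function and the pattern \eqref{eq:pattern} for the medium
with $k_+$ and $k_-$ interchanged. Reflection in $\Gamma_0$ gives $G(x,y)=G_*(x',y')$. For
$x\in\R^2_-$, the far-field pattern in \eqref{eq:res} is accordingly
\[
G^\infty(\hat x,y):=G_*^\infty(\hat x',y').
\]
The interchange does not alter $\theta_c$, and the angle of $x'$ is $2\pi-\theta$. Theorem
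\ref{thm:upper} and Proposition \ref{prop:sharp}, applied to $G_*$, therefore give the following
result. It contains Theorems 3.1 and 3.2 of \cite{LYZZ}.

\begin{theorem}\label{thm:lower}
Let $R_0>0$ and let $\beta$ be a multi-index. There are $C,r_0>0$, depending only on $k_\pm$, $R_0$ and
$\beta$, such that the following statements hold for all $|x|\ge r_0$, $\theta\in(\pi,2\pi)$ and
$y\in B^+_{R_0}\cup B^-_{R_0}$.
\begin{enumerate}
\item If $k_+>k_-$, then $|\partial_y^\beta G_{Res}(x,y)|\le C|x|^{-3/2}$.
\item If $k_+<k_-$, then
\[
|\partial_y^\beta G_{Res}(x,y)|\le C\min\{|x|^{-3/4},\,d^{-3/2}|x|^{-3/2}\},\qquad
d=\min\{|\pi+\theta_c-\theta|,\,|2\pi-\theta_c-\theta|\}.
\]
\end{enumerate}
In the second case, $|x|^{3/4}|G_{Res}(x,y)|$ has a positive limit as $|x|\to\infty$ in each of the
two directions with $d=0$.
\end{theorem}

\begin{remark}
In both \eqref{eq:somm} and \eqref{eq:pattern}, the two expressions and their first $y$-derivatives
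have the same limits as $y_2\to0$. So for $|\beta|\le1$, Theorems \ref{thm:upper} and \ref{thm:lower}
extend by continuity to sources on $\Gamma_0$.
\end{remark}

\section{Far-field asymptotics of scattered fields in a two-layered medium}\label{sec:4}

The passage to scattered fields is the same as in \cite[Section 4]{LYZZ}. Let $B_R$ be the disk of
radius $R$ about the origin, with outer normal $\nu$. Let $\varepsilon(x)$ denote the expression that
multiplies $C$ in \eqref{eq:main}.

\begin{corollary}\label{cor:scat}
Let $f,g\in L^1(\partial B_R)$, and for $|x|>R$ put
\[
u^s(x):=\int_{\partial B_R}\big[f(y)\,\partial_{\nu(y)}G(x,y)-g(y)\,G(x,y)\big]\dd s(y).
\]
Define $u^\infty(\hat x)$ by the same integral with $G^\infty(\hat x,y)$ in place of $G(x,y)$. There
are $C,r_0>0$, depending only on $k_\pm$ and $R$, such that
\[
\Big|u^s(x)-\frac{e^{ik_\pm|x|}}{\sqrt{|x|}}\,u^\infty(\hat x)\Big|
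\le C\big(\|f\|_{L^1}+\|g\|_{L^1}\big)\,\varepsilon(x),\qquad x\in\R^2_\pm,\quad|x|\ge r_0 .
\]
\end{corollary}

\begin{proof}
Integrate the bounds of Theorems \ref{thm:upper} and \ref{thm:lower} for $|\beta|\le1$ and $R_0=2R$
over $\partial B_R$.
\end{proof}

A wave scattered by buried obstacles and a locally rough interface inside $B_R$ has this form, with
$f$ and $g$ its Cauchy data. For incident plane waves these data are bounded uniformly in the
direction of incidence \cite[Section 4]{LYZZ}. Given these two facts, Corollary \ref{cor:scat} yields
the remainder estimates for the scattered field stated there.

\section{Conclusion}\label{sec:5}

The uniform far-field estimates of \cite{LYZZ} follow from a translation of the contour and from the
second difference bound \eqref{eq:second}. The reflected field, the transmitted field and their
derivatives enter only through an entire function of exponential type, so they need no separate
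treatment. The ordering of the wave numbers decides only where the branch point lies on
$\cD_{\theta_c}$. The argument does use the absence of poles, which comes from \eqref{eq:refl}. With
three or more layers the amplitude can have poles, and these would require a further estimate.

\end{document}
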